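\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newcommand{\Ev}{\mathbf E}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Vv}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\vr}{\varrho}
\newcommand{\si}{\sigma}
\newcommand{\pt}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\,\mathrm d}
\newcommand{\Ec}{\mathcal E}
\DeclareMathOperator{\Expd}{Exp}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal constants in the cube root law\\ for the corner growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_{nn}$ be the last-passage time to $(n,n)$ in the equilibrium corner growth model with exponential weights and density $1/2$. We prove that $\Vv(G_{nn})/n^{2/3}$ is strictly increasing in $n$. Hence $6\le \Vv(G_{nn})/n^{2/3}<7.304\ldots$ for every $n\ge1$, where the upper constant is $2^{8/3}$ times the variance of the Baik--Rains distribution. Both constants are optimal. For every density and every rectangle we bound the variance above and below with explicit constants, whose ratio in the characteristic direction is $2.8$. The proof lets the rates of the rows and columns vary, and applies a minimum principle to the normalized variance as a function of the rates.
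\end{abstract}

\noindent{\bf Keywords:} Last-passage percolation, sharp variance bounds, Baik--Rains distribution, Toda lattice, minimum principle

\smallskip\noindent{\bf MSC:} 60K35, 60E15, 82C43

\section{Introduction}

We find the best constants in the cube root law for the equilibrium corner growth model at density $1/2$. We do so by showing that along the characteristic the variance of the last-passage time, divided by the $2/3$ power of the distance, increases at every step. The smallest ratio is therefore that of a single cell, and the scaling limit is an upper bound at every finite size. A comparison between rectangles then gives explicit bounds for all densities and all endpoints.

That the variance has order $t^{2/3}$ as $t\to\infty$ is the main theorem of Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}, who developed the coupling method of Cator and Groeneboom \cite{CG}. The limit distribution is that of Baik and Rains \cite{BR}; see Ferrari and Spohn \cite{FS} and Baik, Ferrari and P\'ech\'e \cite{BFP1}. Convergence of moments for the height function of the exclusion process is proved in \cite{BFP2}. Emrah, Georgiou and Ortmann \cite{EGO} bound all central moments of the last-passage time to the right order. Together these results identify the limit of the normalized variance. They are asymptotic or contain unspecified constants, so they do not compare the variance at a given size with its limit. As far as we know, the monotonicity, the optimal constants and the explicit bounds below are new. For the model without boundary weights, related work includes the expansions of Bornemann \cite{Bo} and the log-concavity theorems of Baslingker, Krishnapur and Madiman \cite{BKM}.

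We pass from size $n-1$ to size $n$ by letting a new row and a new column grow continuously from zero weight. A second-order differential equation in the rates, combined with two inequalities, shows that the normalized variance cannot have a minimum along the way.

Several tools are borrowed. We start from the Burke property \cite{BCS,Em} and a determinant formula of Borodin and P\'ech\'e \cite{BP}, which extends one of Johansson \cite{Jo}. The link between such determinants and the Toda lattice is classical, see \cite{AvM}. Our differential equation is a finite relative of the equation of Bloemendal and Vir\'ag \cite{BV}. We also use Ehrhard's inequality \cite{Eh}, single-crossing arguments in the style of van Zwet \cite{vZ}, the one-dimensional Brascamp--Lieb argument \cite{BL}, and a covariance inequality of the type found by Hu \cite{Hu} and extended to product measures by Bonnefont, Hillion and Saumard \cite{BHS}.

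We do not obtain the optimal constants at densities other than $1/2$.

{\bf Organization of the paper.} Section \ref{sc:res} states the theorems and Section \ref{sc:pre} collects exact formulas. Section \ref{sc:ub} proves a preliminary upper bound. Section \ref{sc:var} studies the effect of one row and column, and Section \ref{sc:lb} derives the optimal constants from it. General densities are treated in Section \ref{sc:gen}.

{\bf Notation.} $\Expd(a)$ is the exponential law of rate $a$, and $x^+=\max(x,0)$. A prime on a function of $s$ is the $s$-derivative. A parameter written as a subscript indicates a partial derivative.

\section{Results}\label{sc:res}

\subsection{Equilibrium results}

Fix $0<\vr<1$. Put $\omega_{00}=0$ and take independent weights
\[
\omega_{i0}\sim\Expd(1-\vr),\qquad \omega_{0j}\sim\Expd(\vr),\qquad \omega_{ij}\sim\Expd(1)\qquad(i,j\ge1).
\]
Let $G^\vr_{mn}$ be the largest total weight of an up-right path from $(0,0)$ to $(m,n)$. Let $v_0$ be the variance of the Baik--Rains distribution $F_0$. Numerically $v_0\approx1.15039$ \cite{PS}; the proofs do not use this value.

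\begin{tm}\label{tm:main}
The sequence $\Vv(G^{1/2}_{nn})/n^{2/3}$, $n\ge1$, is strictly increasing. For all $n\ge1$,
\[
6\,n^{2/3}\le\Vv(G^{1/2}_{nn})<2^{8/3}v_0\,n^{2/3},
\]
and neither constant can be improved.
\end{tm}

\begin{tm}\label{tm:rho}
For all $0<\vr<1$ and $m,n\ge1$,
\begin{equation}\label{eq:all}
\max\bigl\{|\Delta|,\ \tfrac34\si^2\bigr\}\le\Vv(G^\vr_{mn})\le|\Delta|+2.1\,\si^2,
\end{equation}
where $\Delta=m(1-\vr)^{-2}-n\vr^{-2}$ and $\si^3=m(1-\vr)^{-3}+n\vr^{-3}$.
\end{tm}

At a lattice point $(m,n)=((1-\vr)^2t,\vr^2t)$ of the characteristic, \eqref{eq:all} reads
\[
0.75\le\frac{(\vr(1-\vr))^{2/3}\,\Vv(G^\vr_{mn})}{t^{2/3}}\le2.1 .
\]
Suppose instead that $m$ and $n$ are the integer parts of these coordinates, as in \cite[Theorem 2.1]{BCS}, and are both positive. Then $|\Delta|\le\si^2$, and rounding reduces $\si^3$ by at most half. The same ratio then lies between $0.47$ and $3.1$.

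\subsection{Results for general rates}

The proofs take place in a larger family. Given positive $a_1,\dots,a_m$ and $b_1,\dots,b_n$, let $G=G_{mn}$ be the last-passage time for $\omega_{00}=0$ and independent weights
\[
\omega_{i0}\sim\Expd(a_i),\qquad\omega_{0j}\sim\Expd(b_j),\qquad\omega_{ij}\sim\Expd(a_i+b_j).
\]
The previous model is the case $a_i=1-\vr$, $b_j=\vr$. Write $x_i=1/a_i$, $y_j=1/b_j$, $V=\Vv(G)$ and
\[
\mu=\sum x_i+\sum y_j,\qquad\Delta=\sum x_i^2-\sum y_j^2,\qquad\si^3=\sum x_i^3+\sum y_j^3 .
\]
We prove \eqref{eq:all} in this generality. Call the rates \emph{symmetric} if $m=n$ and $a_i=b_i$ for all $i$.

\begin{tm}\label{tm:sym}
For all symmetric rates,
\[
3\cdot2^{-5/3}\,\si^2\le V\le\Bigl(\frac{64}{9\pi}\Bigr)^{1/3}\si^2 .
\]
Equality holds on the left if and only if $n=1$.
\end{tm}

These constants are $0.944\ldots$ and approximately $1.313$. It remains open whether $3\cdot2^{-5/3}\si^2\le V<v_0\si^2$ for all rates with $\Delta=0$.

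\section{Preliminaries}\label{sc:pre}

The moments of $G$ are smooth functions of the rates. Multiplying all $x_i,y_j$ by a constant multiplies $G$ by that constant in distribution. If $x_m,y_n\to0$, the weights of the last column and row tend to zero, and the moments of $G_{mn}$ tend to those of $G_{m-1,n-1}$.

\subsection{The Burke property}

Set $I_{ij}=G_{ij}-G_{i-1,j}$, $J_{ij}=G_{ij}-G_{i,j-1}$ and $X_{ij}=\min(I_{i+1,j},J_{i,j+1})$. The next lemma is \cite[Lemma 4.2]{BCS}. Its proof flips one corner at a time and applies unchanged to general rates; see \cite{Em}.

\begin{lm}\label{lm:burke}
Fix a down-right path from $(0,n)$ to $(m,0)$. Let $\mathcal B$ be the set of points of the rectangle that are strictly smaller in both coordinates than some point of the path. The increments along the path and the variables $X_{ij}$, $(i,j)\in\mathcal B$, are mutually independent. Moreover $I_{ij}\sim\Expd(a_i)$ and $J_{ij}\sim\Expd(b_j)$.
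\end{lm}

In particular $\Ev G=\mu$. From here until Section \ref{sc:gen} we take $m=n$.

\subsection{A Gram determinant}

Suppose the $a_i$ are distinct and the $b_j$ are distinct. Let $F$ be the distribution function of the last-passage time from $(1,1)$ to $(n,n)$. By \cite[Section 2]{BP} and Andr\'eief's identity,
\begin{equation}\label{eq:BP}
F(s)=\frac1{C_n}\det\Bigl[\int_0^se^{-(a_i+b_j)t}\di t\Bigr]_{i,j=1}^n,\qquad C_n=\det\Bigl[\frac1{a_i+b_j}\Bigr]_{i,j=1}^n .
\end{equation}
Apply this formula to the array enlarged by $a_0=b_0=\ve$, whose corner weight is $\Expd(2\ve)$ and lies on every path. Divide by $2\ve$ and let $\ve\to0$. By Cauchy's determinant formula we get, for $s>0$,
\begin{equation}\label{eq:Phi}
\Phi(s):=\Ev(s-G)^+=\frac{\det K(s)}{C_n},\qquad K(s)=\Bigl[\int_0^se^{-(a_i+b_j)t}\di t\Bigr]_{i,j=0}^n,
\end{equation}
where from now on $a_0=b_0=0$. Thus the law of $G$ is unchanged if the $a_i$ or the $b_j$ are permuted. By continuity this also holds with repeated rates.

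The difference $\Phi(s)-(s-\mu)=\Ev(G-s)^+$ is a finite sum of decaying exponentials with polynomial coefficients. So it decays exponentially together with its derivatives in $s$ and in the rates. With $\kappa=\Ev(G-\mu)^3$,
\begin{equation}\label{eq:mom}
\int_0^\infty\Ev(G-s)^+\di s=\frac{V+\mu^2}2,\qquad\int_0^\infty s\,\Ev(G-s)^+\di s=\frac{\kappa+3\mu V+\mu^3}6 .
\end{equation}
We write $\ell=\log\Phi$.

For symmetric rates, $K$ is the Gram matrix of the functions $e_j(t)=e^{-a_jt}$, $0\le j\le n$, in $L^2(0,s)$. Let $\Ec$ be their span, let $\mathbf e$ be the column vector of these functions, and put
\[
q(s)=\mathbf e(0)^TK(s)^{-1}\mathbf e(s).
\]
Fix $i\in\{0,\dots,n\}$ and write $a=a_i$. Let $u=te_i-\mathbf c^T\mathbf e$ be the component of $te_i$ orthogonal to $\Ec$. Let $u_*=(K^{-1}\mathbf e)_i$, so that $\langle u_*,e_j\rangle=\delta_{ij}$ and $\|u_*\|^2=(K^{-1})_{ii}$. The endpoint values
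\[
A=u(0),\qquad B=u(s),\qquad A_*=u_*(0),\qquad B_*=u_*(s)
\]
are analytic functions of $s>0$.

\begin{lm}\label{lm:gram}
For distinct symmetric rates, $\ell''=-q^2$ and
\begin{gather}
A^2-B^2=2a\|u\|^2,\qquad A_*^2-B_*^2=2a\|u_*\|^2,\qquad BB_*-AA_*=1,\label{eq:end}\\
(\|u\|^2)'=B^2,\quad(\|u_*\|^2)'=-B_*^2,\quad A'=-qB,\quad A_*'=-qB_*,\quad \mathbf c_i'=BB_* .\label{eq:der}
\end{gather}
\end{lm}

\begin{proof}
Let $\Ec_i$ be the span of the $e_j$ with $j\ne i$, and let a dot denote the $t$-derivative. Then $\dot u+au\in e_i+\Ec_i$ and $\dot u_*+au_*\in\Ec_i$. These two functions are orthogonal to $u$ and $u_*$ respectively, which gives the first two identities in \eqref{eq:end}. The third is
\[
BB_*-AA_*=\langle\dot u+au,u_*\rangle+\langle u,\dot u_*-au_*\rangle=1+0 .
\]
Next, $K'=\mathbf e(s)\mathbf e(s)^T$. Hence $(K^{-1})'=-K^{-1}\mathbf e(s)\mathbf e(s)^TK^{-1}$, and differentiating $\langle u,\mathbf e\rangle=0$ gives $\mathbf c'=BK^{-1}\mathbf e(s)$. Together with $u\perp\Ec$ these give \eqref{eq:der}.

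Finally, $(a_j+a_l)K_{jl}=e_j(0)e_l(0)-e_j(s)e_l(s)$. Multiplying by $(K^{-1})_{lj}$ and summing,
\[
\ell'=\mathbf e(s)^TK^{-1}\mathbf e(s)=\mathbf e(0)^TK^{-1}\mathbf e(0)-2\sum a_j .
\]
The derivative of the last expression is $-q^2$.
\end{proof}

\subsection{The Toda lattice}

Let $D=\operatorname{diag}(d_1,\dots,d_N)$ be real. Let $P$ be a uniformly distributed orthogonal projection of rank $k$ in $\mathbb C^N$, where $0\le k\le N$. The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}, specialized to projections, states that for distinct $d_i$ and a constant $c_{k,N}>0$,
\begin{equation}\label{eq:tau}
\tau_k(s):=c_{k,N}\,s^{k(N-k)}\,\Ev e^{s\tr(DP)}=\sum_{|S|=k}\frac{\exp(s\sum_{i\in S}d_i)}{\prod_{i\in S,\,j\notin S}(d_i-d_j)} .
\end{equation}
The first expression defines $\tau_k$ for all $d$. It is analytic, symmetric in $d$, and positive for $s>0$.

\begin{lm}\label{lm:toda}
{\rm(a)} For $0<k<N$ we have $-(\log\tau_k)''=\tau_{k-1}\tau_{k+1}/\tau_k^2$.

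{\rm(b)} With $N=2n+2$ and $d=(a_1,\dots,a_n,0,0,-b_1,\dots,-b_n)$,
\[
\Phi(s)=Z\,e^{-s\sum a_i}\,\tau_{n+1}(s),\qquad Z=\prod_{i=1}^n a_ib_i\prod_{i,j=1}^n(a_i+b_j).
\]

{\rm(c)} If $N=2k$, then $T=e^{-s\sum d_j/2}\tau_k$ is an even function of $d$. Wherever $d_i$ differs from all other entries,
\[
T_{d_id_i}+\sum_{j\ne i}\frac{T_{d_i}-T_{d_j}}{d_i-d_j}=\frac{s^2}4\,T .
\]
\end{lm}

\begin{proof}
By continuity we may work with distinct parameters. Define a bilinear form on polynomials by
\[
[f,g]=\sum_l\frac{f(d_l)g(d_l)e^{sd_l}}{\prod_{j\ne l}(d_l-d_j)} .
\]
Its determinant in the basis $1,z,\dots,z^{k-1}$ is $H_k=\det[\tau_1^{(i+j)}]_{i,j=0}^{k-1}$. The Cauchy--Binet formula gives $H_k=(-1)^{k(k-1)/2}\tau_k$. Jacobi's identity $H_kH_k''-(H_k')^2=H_{k-1}H_{k+1}$ now gives (a).

For (b), first take $d=(a_1,\dots,a_n,-b_1,\dots,-b_n)$. In the bases $f_i=\prod_{l\ne i}(z-a_l)$ and $g_j=\prod_{l\ne j}(z+b_l)$,
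\[
[f_i,g_j]=\frac{e^{a_is}-e^{-b_js}}{a_i+b_j}.
\]
By \eqref{eq:BP}, $F$ is therefore a constant multiple of $e^{-s\sum a_i}\tau_n$. Letting $s\to\infty$ shows that the constant is $\prod(a_i+b_j)$. The limit $\ve\to0$ used for \eqref{eq:Phi} then gives (b).

For (c), $T$ is proportional to $\Ev\exp(s\tr D(P-\frac12))$, which is even because $1-P$ has the law of $P$. Regard it as a function of a Hermitian matrix $D$. Since $(P-\frac12)^2=\frac14$, we have $\sum_j\pt_{D_{ij}}\pt_{D_{ji}}T=s^2T/4$. The function depends only on the eigenvalues of $D$. At a diagonal matrix, second-order perturbation of the eigenvalues turns the term with $j\ne i$ into $(T_{d_i}-T_{d_j})/(d_i-d_j)$.
\end{proof}

\section{Upper bound}\label{sc:ub}

We prove the upper bound of Theorem \ref{tm:sym}, which is needed later as an a priori estimate. By continuity we may assume that the symmetric rates are distinct. Write $L=s-\mu$.

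\begin{lm}\label{lm:cube}
As $s\to\infty$,
\[
\int_0^s\frac{\Phi^2}{\Phi'}\le\frac{L^3}3+\frac{4\si^3}3+o(1).
\]
\end{lm}

\begin{proof}
Use Lemma \ref{lm:gram} with $i=0$, so that $a=0$. Put $g=\|u_*\|^{-2}$ and $h=\|u\|^2$. By \eqref{eq:end}, $|AA_*|=|BB_*|$ and hence $BB_*=1/2$. By \eqref{eq:der}, $g'=g^2B_*^2$ and $h'=B^2$. Thus $g'>0$ and $g^2/g'=4h'$. Cramer's rule in \eqref{eq:Phi} gives $\Phi=Fg$, so $\Phi'\ge Fg'\ge F^2g'$. Therefore $\Phi^2/\Phi'\le4h'$, and the integral is at most $4h(s)$.

It remains to find $h$ for large $s$. Let $\Gamma_s(z,w)$ be the inner product in $L^2(0,s)$ of the components of $e^{-zt}$ and $e^{-wt}$ orthogonal to $e_1,\dots,e_n$, continued analytically to complex $z,w$. The inner product of the two projections onto the span of $e_1,\dots,e_n$ converges exponentially fast as $s\to\infty$, uniformly for small $z,w$. By Cauchy's determinant formula its limit is $(1-M(z)M(w))/(z+w)$, where
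\[
M(z)=\prod_{i=1}^n\frac{a_i-z}{a_i+z}=\exp\Bigl(-\mu z-\frac{\si^3z^3}3+O(z^5)\Bigr).
\]
Up to a uniform exponentially small error, then,
\[
\frac{\Gamma_s(z,w)}{M(z)M(w)}=\frac{1-e^{-(z+w)s}/(M(z)M(w))}{z+w}.
\]
The coefficients of $1$, $z$ and $zw$ on the right are $L$, $-L^2/2$ and $(L^3+\si^3)/3$. Since $e^{-zt}/M(z)=1+z(\mu-t)+O(z^2)$, the same coefficients on the left form the Gram matrix of the orthogonal components of $1$ and $\mu-t$. Its Schur complement is $h$, so
\[
h(s)=\frac{L^3+\si^3}3-\frac{L^3}4+o(1)=\frac{L^3}{12}+\frac{\si^3}3+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{tm:sym}]
The distribution function of $G$ is $\Phi'$. Let $Q$ be its inverse, and define
\[
\eta(p)=\frac{\Phi(Q(p))}p=\frac1p\int_0^pr\,Q'(r)\di r,\qquad0<p<1 .
\]
Integrate the derivatives of $\Phi^2/\Phi'$ and $\Phi^3/(\Phi')^2$, and use $2\int_0^s\Phi=L^2+V+o(1)$. This gives
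\begin{equation}\label{eq:eta}
\int_0^1\eta^2=V,\qquad\int_0^1\eta^3=\frac32\lim_{s\to\infty}\Bigl(\int_0^s\frac{\Phi^2}{\Phi'}-\frac{L^3}3\Bigr)\le2\si^3 .
\end{equation}

Let $\Psi$ and $\psi$ be the standard normal distribution function and density, and define $Q_0,\eta_0$ from this law in the same way. An exponential variable is a positive multiple of the sum of two squared Gaussians. So $G$ is a convex function of a standard Gaussian vector. For such a function, Ehrhard's inequality \cite{Eh} says that $\Psi^{-1}(\Pv\{G\le s\})$ is concave in $s$. Thus $Q'/Q_0'$ is nondecreasing, and hence so is $\eta/\eta_0$. Also $\eta_0$ is nondecreasing, because $\Psi/\psi$ is.

The functions $\bar\eta=\eta/\sqrt V$ and $\eta_0$ have equal $L^2$ norms, so they take a common value $c$ at some point. To the left of it $\bar\eta\le\eta_0\le c$, and to the right $\bar\eta\ge\eta_0\ge c$. The function $z^3-\frac32cz^2$ decreases on $[0,c]$ and increases afterwards. Its value at $\bar\eta$ is therefore everywhere at least its value at $\eta_0$, and integration gives $\int\bar\eta^3\ge\int\eta_0^3$.

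Apply the second identity of \eqref{eq:eta} to the normal law, for which $\Phi$ is replaced by $s\Psi+\psi$ and the integral starts at $-\infty$. By symmetry and the Cauchy--Schwarz inequality,
\[
\int_0^1\eta_0^3=\frac32\int_{\mathbb R}\frac{\psi^2}\Psi=\frac34\int_{\mathbb R}\frac{\psi^2}{\Psi(1-\Psi)}\ge\frac34\Bigl(\int_{\mathbb R}\Psi(1-\Psi)\Bigr)^{-1}=\frac{3\sqrt\pi}4 .
\]
Hence $\frac{3\sqrt\pi}4V^{3/2}\le2\si^3$, as claimed.
\end{proof}

\section{Varying one row and one column}\label{sc:var}

In this section and the next, all derivatives are evaluated at symmetric rates, and $n\ge2$. Abbreviate $a=a_n$, $b=b_n$, $x=x_n$ and $y=y_n$. Derivatives that preserve the symmetry are denoted by
\[
\pt_i=\frac\pt{\pt x_i}+\frac\pt{\pt y_i}.
\]
Transposing the array shows that $\pt_iV=2V_{x_i}$ and $\pt_n^2V=2V_{xx}+2V_{xy}$. Put $W_i=\pt_iV/(6x_i^2)$, the gain in variance per unit gain in $\si^3$ when the $i$th row and column grow.

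\subsection{An identity for the variance}

\begin{lm}\label{lm:id}
For all symmetric rates,
\begin{equation}\label{eq:id}
1+\frac{V_{xx}}2-\frac{\pt_n\kappa}{12x^2}-3xW_n=3\sum_{i<n}x_i^3\,\frac{W_n-W_i}{x_i^2-x^2}.
\end{equation}
Quotients with $x_i=x$ are defined by continuity.
\end{lm}

\begin{proof}
By permutation invariance $W_n-W_i$ vanishes when $x_i=x$, so the quotients are smooth. We may therefore assume distinct rates. Take $d$ as in Lemma \ref{lm:toda}(b). Since $T$ is even and symmetric in $d$, its derivatives in the two zero entries vanish, and those in the entries $a_i$ and $-b_i$ are opposite. Lemma \ref{lm:toda}(c) at the entry $a$ becomes
\[
T_{aa}+\frac3aT_a+2\sum_{i<n}\frac{aT_a-a_iT_{a_i}}{a^2-a_i^2}=\frac{s^2}4T .
\]
Substituting $T=Z^{-1}e^{s\sum(a_i+b_i)/2}\Phi$ gives
\[
\Phi_{aa}+s\Phi_a+2\sum_{i<n}\frac{a_i(\Phi_a-\Phi_{a_i})}{a^2-a_i^2}=c(s)\Phi
\]
for some polynomial $c(s)$. Now $\Phi$ equals $s-\mu$ up to exponentially small terms, so $s-\mu$ solves the same equation. Comparing leading powers of $s$ gives $c(s)=a^{-2}$. Hence $E=\Ev(G-s)^+$ is a solution too. In the variables $x_i$,
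\[
x^2E_{xx}+(2x-s)E_x+2\sum_{i<n}x_i\,\frac{x_i^2E_{x_i}-x^2E_x}{x_i^2-x^2}=E .
\]
Integrate over $s$ by \eqref{eq:mom}, using $\mu_{x_i}=1$ and $\mu=2\sum_{i\le n} x_i$. This gives
\[
x^2(2+V_{xx})-\frac{\kappa_x}3+2\sum_{i<n}x_i^3\,\frac{V_{x_i}-V_x}{x_i^2-x^2}=2V .
\]
By homogeneity $V=\sum_{i\le n}x_iV_{x_i}$. Insert this together with $V_{x_i}=3x_i^2W_i$ and $\kappa_x=\pt_n\kappa/2$, and divide by $2x^2$.
\end{proof}

\subsection{The mixed derivative}

Assume $a_1<\dots<a_n$ and take $d$ as in Lemma \ref{lm:toda}(b), with $b_i=a_i$. Then $\tau_{N-k}=\tau_k$ and $\tau_N=1$. For $0\le j\le n$ define
\[
\varphi_j=\log\frac{\tau_{n+2+j}}{\tau_{n+1+j}},\qquad w_j=e^{\varphi_j-\varphi_{j-1}},
\]
with $\varphi_{-1}=-\varphi_0$ and $w_{n+1}=0$. Lemmas \ref{lm:toda} and \ref{lm:gram} give
\begin{equation}\label{eq:lattice}
\varphi_j''=w_j-w_{j+1},\qquad w_0=e^{2\varphi_0}=-\ell''=q^2 .
\end{equation}
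In particular $q$ has no zeros, and
\begin{equation}\label{eq:w1}
q^2-(\log|q|)''=w_1>0 .
\end{equation}
By the first expression in \eqref{eq:tau}, $\varphi_j+(2j+1)\log s$ is analytic in $s$ and the rates near $s=0$. By the second, $\tau_k$ for $k\ge n+2$ is dominated at large $s$ by the single term in which $S$ indexes the $k$ largest entries. Merging the two zero entries only introduces polynomial factors into exponentially smaller terms. Thus, as $s\to\infty$,
\begin{equation}\label{eq:inf}
\varphi_j\approx-a_js+\text{const}\quad(j\ge1),\qquad\varphi_0\approx-\log(s-\mu),
\end{equation}
where the second formula comes from $e^{2\varphi_0}=-\ell''$. The errors, and their derivatives in $s$ and in the rates, are exponentially small.

\begin{lm}\label{lm:mixed}
For all symmetric rates, $V_{xy}\le0$.
\end{lm}

\begin{proof}
We may assume distinct rates. The first step is the pointwise bound
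\begin{equation}\label{eq:minor}
\ell_{ab}\le-(\ell_a')^2/q^2 .
\end{equation}
Use Lemma \ref{lm:gram} with $i=n$. Differentiating $\log\det K$ in its last row and column gives
\[
(\log\det K)_a=-\mathbf c_n,\qquad(\log\det K)_{ab}=\|u\|^2\|u_*\|^2 .
\]
Also $(\log C_n)_{ab}=1/(4a^2)$. By \eqref{eq:der} and \eqref{eq:end}, therefore, $\ell_a'=-BB_*$ and
\[
4a^2\ell_{ab}=(A^2-B^2)(A_*^2-B_*^2)-(AA_*-BB_*)^2=-(AB_*-A_*B)^2 .
\]
So \eqref{eq:minor} is the statement
\begin{equation}\label{eq:minor2}
|q(AB_*-A_*B)|\ge2a|BB_*| .
\end{equation}

Differentiate the first two identities in \eqref{eq:end}. The analytic functions $B$ and $B_*$ are not identically zero, since $\|u\|$ and $\|u_*\|$ are not constant. We obtain
\begin{equation}\label{eq:BB}
B'=-qA-aB,\qquad B_*'=-qA_*+aB_* .
\end{equation}
Put $\beta=B/q$ and $\beta_*=B_*/q$. One more differentiation and \eqref{eq:w1} give
\[
(e^{as}|q|\beta')'=w_1e^{as}|q|\beta,\qquad(e^{-as}|q|\beta_*')'=w_1e^{-as}|q|\beta_* .
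\]
Hence both $e^{as}|q|\beta\beta'$ and $e^{-as}|q|\beta_*\beta_*'$ are nondecreasing.

At $s=0$ the function $\|u\|^2\le s^3/3$ is meromorphic, so $B\to0$ as $s\to0$. Since $|q|\to\infty$, also $\beta\to0$. If $\beta\beta'$ were negative somewhere, it would be negative all the way down to $0$, which is impossible. So $\beta\beta'\ge0$. As $s\to\infty$, the matrix $K^{-1}$ is bounded, and hence so are $A_*$, $B_*$ and $B_*'$. By \eqref{eq:inf}, $\beta_*$ and $\beta_*'$ are $O(s)$. The second nondecreasing function thus tends to zero, and $\beta_*\beta_*'\le0$. Where $BB_*\ne0$, \eqref{eq:BB} now gives
\[
q\Bigl(\frac{A_*}{B_*}-\frac AB\Bigr)=2a+\frac{\beta'}\beta-\frac{\beta_*'}{\beta_*}\ge2a .
\]
This proves \eqref{eq:minor2}, and so \eqref{eq:minor}. In the variables $x,y$ it reads $\ell_{xy}\le-(\ell_x')^2/q^2$.

The second step is the Brascamp--Lieb argument. Let $f=\ell_x+\ell'=\ell_y+\ell'$. Using $\ell''=-q^2$ and $\ell'>0$,
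\begin{align*}
\Phi_{xy}+\Phi_x'+\Phi_y'+\Phi''&=\Phi\bigl(f^2+\ell_{xy}+2\ell_x'-q^2\bigr)\le\Phi\Bigl(f^2-\frac{(f')^2}{q^2}\Bigr)\\
&=\Bigl(\frac{\Phi f^2}{\ell'}\Bigr)'-\Phi\Bigl(\frac{f'}q+\frac{qf}{\ell'}\Bigr)^2 .
\end{align*}
The function $\Phi f^2/\ell'$ is nonnegative, and it vanishes at infinity because $f$ decays exponentially. So the integral of the left side over $(0,\infty)$ is at most zero. By \eqref{eq:mom} that integral is $(V_{xy}/2+1)-1-1+1=V_{xy}/2$.
\end{proof}

\subsection{The skewness}

Let $\gamma=\kappa/V^{3/2}$.

\begin{lm}\label{lm:skew}
If the rates are symmetric and $x_n=\min_ix_i$, then $\pt_n\gamma\le0$. Consequently, deleting the row and column with the smallest $x_i$ does not decrease $\gamma$.
\end{lm}

\begin{proof}
By continuity assume $a_1<\dots<a_n$. At the given rates put $c=\pt_nV/(2V)$ and $\theta_0=2-c\mu$. With $c$ and $\theta$ held fixed, consider the derivative
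\[
\delta_\theta=\pt_n-c\sum_ix_i\pt_i+\theta\frac\pt{\pt s},
\]
and write $\delta=\delta_{\theta_0}$. Then $\delta V=0$, $\delta(s-\mu)=0$ and $\delta\kappa=V^{3/2}\pt_n\gamma$. We claim that
\begin{equation}\label{eq:cross}
\text{there are no $s_1<s_2$ with }\ \delta\varphi_0(s_1)>0>\delta\varphi_0(s_2).
\end{equation}

Suppose there are. Choose $\theta\ne0$ slightly below $\theta_0$ and put $v_j=\delta_\theta\varphi_j$. We still have $v_0(s_1)>0>v_0(s_2)$. By \eqref{eq:inf}, $v_0\sim(\theta_0-\theta)/s$ at infinity, so $v_0(s_3)>0$ for some $s_3>s_2$. Differentiating \eqref{eq:lattice},
\begin{equation}\label{eq:lin}
v_j''=w_j(v_j-v_{j-1})+w_{j+1}(v_j-v_{j+1}),\qquad v_{-1}=-v_0 .
\end{equation}
As $s\to0$ we have $v_j\sim-\theta(2j+1)/s$. As $s\to\infty$ we have $v_j=\lambda_js+O(1)$, where
\[
\lambda_j=a_n^2\,\mathbf 1\{j=n\}-ca_j .
\]
Interpolate linearly in $j$ to get a continuous function $v$ on the strip $(0,\infty)\times[0,n]$. It has a constant sign near the left end of the strip.

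\emph{Every component $\Omega$ of $\{v\ne0\}$ contains either the left end of the strip or a ray $(s_0,\infty)\times\{j\}$ with $\lambda_j\ne0$.} To see this, let $U_j(s)=|v_j(s)|$ if $(s,j)\in\Omega$, and $U_j(s)=0$ otherwise. If $(s,j)\in\Omega$ and $v_{j\pm1}(s)$ has the same sign as $v_j(s)$, then $(s,j\pm1)\in\Omega$. So \eqref{eq:lin} gives, in the sense of distributions,
\[
U_j''\ge w_j(U_j-U_{j-1})\mathbf 1\{j\ge1\}+w_{j+1}(U_j-U_{j+1}).
\]
Indeed, the right side is nonpositive where $U_j=0$, and the corners of $U_j$ are convex. The right sides sum to zero, so $\sum_jU_j$ is convex. It is nonnegative and not identically zero. If $\Omega$ misses the left end, this sum vanishes near $0$ and must grow at least linearly. That forces $\Omega$ to contain a ray with $\lambda_j\ne0$.

Let $\Omega_k$ be the component of $(s_k,0)$ for $k=1,2,3$. Suppose first that $\Omega_2$ contains the left end. A path in $\Omega_2$ from $(s_2,0)$ to a point of the bottom line near $s=0$ encloses $(s_1,0)$. So $\Omega_1$ is bounded, and it misses the left end because $v<0$ there. This is a contradiction.

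Otherwise $\Omega_2$ contains a ray at a height $j$ with $\lambda_j<0$. Then $c>0$, so only $\lambda_n$ can be positive, and only if $j<n$. Join $(s_2,0)$ to this ray inside $\Omega_2$ and follow the ray to infinity. This curve separates $(s_3,0)$ from the left end, and if $j<n$ also from the far part of the top line. Now $\Omega_3$ gives a contradiction, and \eqref{eq:cross} is proved.

Put $f=\delta\ell$. It tends to zero at infinity, and $f''=-2w_0\,\delta\varphi_0$. From \eqref{eq:mom} and $\delta V=0$,
\[
\int_0^\infty\Phi f\di s=0,\qquad\int_0^\infty s\,\Phi f\di s=\frac{\delta\kappa}6 .
\]
By \eqref{eq:cross} there is $s_*\in[0,\infty]$ such that $f$ is convex before $s_*$ and concave after it. If $s_*=\infty$, then $f\ge0$ and so $f\equiv0$. Otherwise $f\le0$ after $s_*$, and by convexity $\{f>0\}$ is an initial interval. In both cases $(s-s_0)f(s)\le0$ for some $s_0\ge0$ and all $s$. Thus $\delta\kappa\le0$. The last statement of the lemma follows by decreasing $x_n$ to zero.
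\end{proof}

\section{Lower bound and monotonicity}\label{sc:lb}

For symmetric rates put $R=R(x_1,\dots,x_n)=V/\si^2$. This function is symmetric and homogeneous of degree zero. It extends continuously to nonzero points with some vanishing coordinates, by deleting those coordinates. The next lemma is the minimum principle.

\begin{lm}\label{lm:min}
Let $n\ge2$ and $x_n=\min_ix_i>0$. Suppose that at this point all $\pt_iR$ vanish, that $\pt_n^2R\ge0$, and that $\pt_n^2R\ge\pt_i\pt_nR$ whenever $x_i=x_n$. Then
\begin{equation}\label{eq:min}
1\le\tfrac12\gamma R^{3/2}+2(2n)^{-4/3}R .
\end{equation}
\end{lm}

\begin{proof}
Since $\si^3=2\sum x_i^3$,
\[
\pt_i\si^2=\frac{4x_i^2}\si,\qquad\pt_n^2\si^2=\frac{8x}\si-\frac{8x^4}{\si^4},\qquad W_i=\frac{2R}{3\si}+\frac{\si^2\,\pt_iR}{6x_i^2}.
\]
At our point the quotient in \eqref{eq:id} is zero if $x_i\ne x$. If $x_i=x$ it equals $-\si^2(\pt_n^2R-\pt_i\pt_nR)/(12x^3)\le0$. So the left side of \eqref{eq:id} is at most zero.

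On the other hand $3xW_n=2Rx/\si$, and Lemmas \ref{lm:mixed} and \ref{lm:skew} give
\[
\frac{V_{xx}}2\ge\frac{\pt_n^2V}4\ge\frac{2Rx}\si-\frac{2Rx^4}{\si^4},\qquad\pt_n\kappa\le\frac{3\kappa}{2V}\,\pt_nV=6x^2\gamma R^{3/2}.
\]
Hence $1-\frac12\gamma R^{3/2}-2Rx^4/\si^4\le0$. Finally $\si^3\ge2nx^3$.
\end{proof}

We need the two smallest cases, with all $x_i=1$. For $n=1$, $G$ is distributed as a sum of independent exponentials of rates $1,2,2$. Thus $V=3/2$, $\kappa=5/2$ and $\si^3=2$, so
\begin{equation}\label{eq:n1}
R(1)=3\cdot2^{-5/3},\qquad\gamma(1)R(1)^{3/2}=5/4 .
\end{equation}
For $n=2$, the limit of \eqref{eq:Phi} is $16$ times the Gram determinant of $1,e^{-t},te^{-t}$ on $(0,s)$, namely
\[
\Phi(s)=s-4+8(s+1)e^{-s}-(4s^3+18s)e^{-2s}+8(s-1)e^{-3s}+(s+4)e^{-4s}.
\]
By \eqref{eq:mom}, $V=185/72$ and $\kappa=587/144$. Since $\si^3=4$,
\begin{equation}\label{eq:n2}
R(1,1)=1.019\ldots>R(1),\qquad\gamma(1,1)=0.989\ldots<1 .
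\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{tm:sym}]
Take any minimizer of $R$ on the simplex $\{x_i\ge0,\ \sum x_i=1\}$ and delete its zero coordinates. Suppose that $n\ge2$ coordinates remain, and put the smallest one last. The hypotheses of Lemma \ref{lm:min} hold, because $\pt_n^2R-\pt_i\pt_nR=\frac12(\pt_n-\pt_i)^2R$ when $x_i=x_n$. Minimality gives $R\le R(1)$, and Lemma \ref{lm:skew} gives $\gamma\le\gamma(1)$. By \eqref{eq:n1} the right side of \eqref{eq:min} is at most
\[
\tfrac58+3\cdot2^{-10/3}<0.93,
\]
a contradiction. So the vertices of the simplex are the only minimizers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $R_n$ be the value of $R$ at $n$ equal coordinates. For $\vr=1/2$ we have $\si^3=16n$, so $\Vv(G^{1/2}_{nn})=2^{8/3}R_nn^{2/3}$. By \eqref{eq:n1} and \eqref{eq:n2}, $2^{8/3}R_1=6$ and $R_2>R_1$.

Let $n\ge3$ and put $r(x)=R(1,\dots,1,x)$ for $0\le x\le1$, with $n-1$ ones. Suppose that $r$ attains its minimum at some $x>0$. We check the hypotheses of Lemma \ref{lm:min} there. If $x<1$, then $\pt_nR=0$ and $\pt_n^2R\ge0$. The other first derivatives are equal to each other, so they vanish by Euler's relation $\sum x_i\pt_iR=0$. If $x=1$, all first derivatives vanish by symmetry and Euler's relation, and the one-sided minimum again gives $\pt_n^2R\ge0$. Differentiating Euler's relation then gives $\pt_i\pt_nR=-\pt_n^2R/(n-1)\le0$ for $i<n$.

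So \eqref{eq:min} holds. But $\gamma\le\gamma(1,1)<1$ by Lemma \ref{lm:skew}, and $R\le(64/(9\pi))^{1/3}<1.314$ by Section \ref{sc:ub}. The right side of \eqref{eq:min} is therefore at most
\[
\frac4{3\sqrt\pi}+2\cdot6^{-4/3}\cdot1.314<0.753+0.242<1 .
\]
This contradiction shows that $r$ is minimal only at $0$. Hence $R_n=r(1)>r(0)=R_{n-1}$.

It remains to identify the limit. By \cite{FS,BFP1}, $(G^{1/2}_{nn}-4n)/(16n)^{1/3}$ converges in distribution to $F_0$. By \cite{EGO} its fourth moments are bounded. So $R_n\to v_0$, which gives the upper bound and its optimality.
\end{proof}

\section{General densities}\label{sc:gen}

We reduce an arbitrary rectangle to a symmetric square by attaching its transpose at the corner. Say that a Lipschitz function has property (D) if it is convex in each variable and its increments in each variable are nondecreasing in all the others. Averaging preserves (D). The following is a version of the inequalities of \cite{Hu,BHS}.

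\begin{lm}\label{lm:cov}
Let $\xi_1,\dots,\xi_k$ be independent, each an exponential variable or the negative of one. If $f$ and $g$ have property {\rm(D)}, then
\[
\Cov(f,g)\ge\sum_e\frac{\Cov(f,\xi_e)\,\Cov(g,\xi_e)}{\Vv(\xi_e)} .
\]
\end{lm}

\begin{proof}
Let $k=1$, and let $\bar f$ be $f$ minus its $L^2$ projection on the affine functions. We must show $\Ev(\bar fg)\ge0$. Unless $\bar f=0$, orthogonality forces two sign changes, and by convexity its signs are $+,-,+$. Let $l$ be the affine function that agrees with $g$ at the two crossing points. Then $\bar f(g-l)\ge0$, and so $\Ev(\bar fg)\ge0$.

In general, let $f_e,g_e$ be the conditional expectations given $\xi_1,\dots,\xi_e$, and let $\Cov_e$ be the covariance in $\xi_e$ alone. The martingale decomposition and the case $k=1$ give
\[
\Cov(f,g)=\sum_e\Ev\,\Cov_e(f_e,g_e)\ge\sum_e\frac{\Ev[\Cov_e(f_e,\xi_e)\Cov_e(g_e,\xi_e)]}{\Vv(\xi_e)} .
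\]
By (D), both factors in the numerator are nondecreasing in $\xi_1,\dots,\xi_{e-1}$. Harris's inequality finishes the proof.
\end{proof}

\begin{lm}\label{lm:comp}
Consider arbitrary rates on the rectangle with corner $(m',n')$, and let $1\le m<m'$ and $1\le n<n'$. Let $V_1=\Vv(G_{mn})$. Let $V_2$ and $\Delta_2$ belong to the model with rates $(a_i)_{m<i\le m'}$ and $(b_j)_{n<j\le n'}$. Then $V_2\ge|\Delta_2|$ and
\[
V_1-|\Delta_2|\le\Vv(G_{m'n'})\le V_1+V_2 .
\]
\end{lm}

\begin{proof}
Put $G_1=G_{mn}$ and $G_2=G_{m'n'}-G_{mn}$. Apply Lemma \ref{lm:burke} to the path
\[
(0,n')\to(m,n')\to(m,n)\to(m',n)\to(m',0).
\]
Let $\Lambda$ be the part formed by its two middle segments, ordered along the path. For an edge $e$ of $\Lambda$ let $\zeta_e$ be its $I$- or $J$-increment. Put $\xi_e=\zeta_e$ on horizontal edges and $\xi_e=-\zeta_e$ on vertical ones. For a vertex $z$ of $\Lambda$,
\[
h_z:=G_z-G_{mn}=\sum_{e\text{ before }z}\xi_e-\sum_{e\text{ before }(m,n)}\xi_e ,
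\]
which is also the sum of the $\zeta_e$ between $(m,n)$ and $z$.

The variable $G_2$ is the last-passage time of the northeast rectangle with boundary weights $\zeta$. Hence $\Vv(G_2)=V_2$ and $G_2=\max_{z\in\Lambda}(c_z+h_z)$, where the $c_z\in[-\infty,\infty)$ depend only on the interior weights of that rectangle. Next iterate
\[
G_{ij}=\min(G_{i+1,j},G_{i,j+1})-X_{ij}
\]
from the origin until the path is reached. This gives $G_1=\max_{z\in\Lambda}(c_z'-h_z)$, where the $c_z'$ depend only on the $X_{ij}$ in $\mathcal B$ and the increments on the two outer segments. The families $c$, $c'$ and $\zeta$ are independent. Thus $\Cov(G_1,G_2)$ is the covariance of $\Ev(G_1\mid\zeta)$ and $\Ev(G_2\mid\zeta)$. The first is nonincreasing in $\zeta$ and the second is nondecreasing, so Harris's inequality gives the upper bound.

Let $\mathcal S$ and $\mathcal W$ be the sums of the $\zeta_e$ over the horizontal and the vertical edges. By Lemma \ref{lm:burke} for the northeast rectangle, $G_2-\mathcal S$ has the law of $\mathcal W$, and $G_2-\mathcal W$ has the law of $\mathcal S$. Comparing variances,
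\begin{equation}\label{eq:SW}
2\Cov(G_2,\mathcal S)=V_2+\Delta_2,\qquad2\Cov(G_2,\mathcal W)=V_2-\Delta_2 .
\end{equation}
Each $\Cov(G_2,\zeta_e)$ is nonnegative, so $V_2\ge|\Delta_2|$.

Both $G_1$ and $G_2$ have property (D) as functions of $\xi$. Indeed, up to an additive constant, the right derivative of $G_2$ in $\xi_e$ is the indicator that the last maximizing vertex comes after $e$. Raising any coordinate of $\xi$ can only move that vertex forward. For $G_1$ the same argument applies with the order reversed.

The maximizing vertex for $G_1$ is almost surely unique. Let $p$ be the probability that it comes after $(m,n)$. The derivative $\pt G_1/\pt\zeta_e$ is $-1$ if $e$ separates this vertex from $(m,n)$, and $0$ otherwise. It is nondecreasing in $\zeta_e$. Integration by parts for the exponential law therefore gives
\[
\Cov(G_1,\zeta_e)=\Ev\zeta_e\cdot\Ev\Bigl(\zeta_e\frac{\pt G_1}{\pt\zeta_e}\Bigr)\ge\Vv(\zeta_e)\,\Ev\frac{\pt G_1}{\pt\zeta_e}.
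\]
The last expectation is at least $-p$ on horizontal edges and at least $-(1-p)$ on vertical ones. By Lemma \ref{lm:cov} and \eqref{eq:SW},
\[
2\Cov(G_1,G_2)\ge-p(V_2+\Delta_2)-(1-p)(V_2-\Delta_2)\ge-V_2-|\Delta_2| .
\]
Adding $V_1+V_2$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:rho}]
Given arbitrary rates, form the square with column rates $(a_1,\dots,a_m,b_1,\dots,b_n)$ and row rates $(b_1,\dots,b_n,a_1,\dots,a_m)$. Let $\widehat V$ be the variance of its last-passage time. Permuting the rows makes the rates symmetric without changing $\widehat V$. The square has $2\si^3$ in place of $\si^3$, so Theorem \ref{tm:sym} gives
\[
\tfrac32\,\si^2\le\widehat V\le\Bigl(\frac{256}{9\pi}\Bigr)^{1/3}\si^2<2.1\,\si^2 .
\]
Before the permutation, the northeast block of the square is the transpose of the original model. So Lemma \ref{lm:comp} applies with $V_1=V_2=V$ and $\Delta_2=-\Delta$. It gives $V\ge|\Delta|$ and $\widehat V/2\le V\le\widehat V+|\Delta|$, and \eqref{eq:all} follows.
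\end{proof}

\begin{thebibliography}{99}
\bibitem{AvM} M. Adler and P. van Moerbeke. Integrals over classical groups, random permutations, Toda and Toeplitz lattices. \emph{Comm. Pure Appl. Math.} 54 (2001).
\bibitem{BFP1} J. Baik, P. L. Ferrari and S. P\'ech\'e. Limit process of stationary TASEP near the characteristic line. \emph{Comm. Pure Appl. Math.} 63 (2010).
\bibitem{BFP2} J. Baik, P. L. Ferrari and S. P\'ech\'e. Convergence of the two-point function of the stationary TASEP. arXiv:1209.0116.
\bibitem{BR} J. Baik and E. M. Rains. Limiting distributions for a polynuclear growth model with external sources. \emph{J. Stat. Phys.} 100 (2000).
\bibitem{BCS} M. Bal\'azs, E. Cator and T. Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. \emph{Electron. J. Probab.} 11 (2006). arXiv:math/0603306.
\bibitem{BKM} J. Baslingker, M. Krishnapur and M. Madiman. Log-concavity in one-dimensional Coulomb gases and related ensembles. arXiv:2412.15116.
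\bibitem{BV} A. Bloemendal and B. Vir\'ag. Limits of spiked random matrices I. \emph{Probab. Theory Related Fields} 156 (2013).
\bibitem{BHS} M. Bonnefont, E. Hillion and A. Saumard. Covariance inequalities for convex and log-concave functions. arXiv:2302.05208.
\bibitem{Bo} F. Bornemann. Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge. arXiv:2403.07628.
\bibitem{BP} A. Borodin and S. P\'ech\'e. Airy kernel with two sets of parameters in directed percolation and random matrix theory. \emph{J. Stat. Phys.} 132 (2008). arXiv:0712.1086.
\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976).
\bibitem{CG} E. Cator and P. Groeneboom. Second class particles and cube root asymptotics for Hammersley's process. \emph{Ann. Probab.} 34 (2006).
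\bibitem{Eh} A. Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53 (1983).
\bibitem{Em} E. Emrah. Limit shapes for inhomogeneous corner growth models with exponential and geometric weights. \emph{Electron. Commun. Probab.} 21 (2016).
\bibitem{EGO} E. Emrah, N. Georgiou and J. Ortmann. Coupling derivation of optimal-order central moment bounds in exponential last-passage percolation. arXiv:2204.06613.
\bibitem{FS} P. L. Ferrari and H. Spohn. Scaling limit for the space-time covariance of the stationary totally asymmetric simple exclusion process. \emph{Comm. Math. Phys.} 265 (2006).
\bibitem{HC} Harish-Chandra. Differential operators on a semisimple Lie algebra. \emph{Amer. J. Math.} 79 (1957).
\bibitem{Hu} Y. Hu. It\^o--Wiener chaos expansion with exact residual and correlation, variance inequalities. \emph{J. Theoret. Probab.} 10 (1997).
\bibitem{IZ} C. Itzykson and J.-B. Zuber. The planar approximation. II. \emph{J. Math. Phys.} 21 (1980).
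\bibitem{Jo} K. Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209 (2000).
\bibitem{PS} M. Pr\"ahofer and H. Spohn. Exact scaling functions for one-dimensional stationary KPZ growth. \emph{J. Stat. Phys.} 115 (2004).
\bibitem{vZ} W. R. van Zwet. \emph{Convex Transformations of Random Variables.} Mathematisch Centrum, Amsterdam, 1964.
\end{thebibliography}
\end{document}
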